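\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Obstructions invisible to proximal and distal flows]{Ramsey obstructions invisible to proximal and distal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a Fra\"iss\'e structure whose automorphism group is locally compact, strongly amenable and minimally almost periodic, but not extremely amenable. This answers a question of Nguyen Van Th\'e. The same mechanism yields, in a finite relational language, an amenable group with a non-trivial minimal flow that is disjoint from all minimal proximal and distal flows. We also prove that when the universal minimal proximal flow of a Polish group has a comeager orbit, the stabilizer of a generic point is strongly amenable. This was the missing case in a theorem of Zucker.
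\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

By the work of Kechris, Pestov and Todorcevic \cite{KPT}, the Ramsey property of a Fra\"iss\'e class is a fixed point property of the corresponding automorphism group. Nguyen Van Th\'e \cite{NVT} extended this dictionary by restricting the flows under consideration. He obtained two families of weaker partition properties, one attached to distal flows and the other to proximal flows, and asked whether the two together recover the full statement \cite[Section 6.3]{NVT}: must a minimally almost periodic and strongly amenable Polish group be extremely amenable? He proved that it must when its universal minimal flow is metrizable \cite{NVT2}. For monothetic groups, the question is due to Glasner \cite{Gl2}.

We show that the answer is negative for automorphism groups of Fra\"iss\'e structures, and that a relative form of the same phenomenon occurs in a finite relational language. We then treat a second problem from \cite[Section 6.3]{NVT}, which is to decide when the universal minimal proximal flow is metrizable.

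\subsection{Results}

A \emph{$G$-flow} is a continuous left action of a topological group $G$ on a non-empty compact Hausdorff space $X$. It is \emph{proximal} when the orbit closure of every $(x,y)\in X^2$ meets the diagonal, and \emph{distal} when this happens only for $x=y$. The group $G$ is \emph{extremely amenable} (resp.\ \emph{strongly amenable}, \emph{minimally almost periodic}) when all its minimal flows (resp.\ minimal proximal flows, minimal distal flows) are trivial. The last condition is equivalent to the triviality of all continuous finite-dimensional unitary representations. Two minimal flows are \emph{disjoint} when their product is minimal. We write $M(G)$ for the universal minimal flow, $\Pi(G)$ for the universal minimal proximal flow, and $R(G)$ for the Roelcke compactification.

A \emph{Fra\"iss\'e structure} is a countable ultrahomogeneous relational structure $\m F$. Its points have \emph{infinite Ramsey degree} when for every $t$, there are a finite coloring of $F$ and $\m B\in\Age(\m F)$ such that each copy of $\m B$ receives more than $t$ colors. This rules out any precompact Ramsey expansion, and makes $M(\Aut(\m F))$ non-metrizable \cite{Z0}. The definable, stable, proximal and convex Ramsey properties are those of \cite[Section 1.2]{NVT}.

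\begin{thm}\label{thm:main}
There is a Fra\"iss\'e structure $\m F$, with $G=\Aut(\m F)$ locally compact, such that:
\begin{enumerate}
\item[i)] $G$ is strongly amenable.
\item[ii)] Every minimal subflow of $R(G)$ is trivial. In particular, $G$ is minimally almost periodic.
\item[iii)] The definable, stable, proximal and convex Ramsey properties all hold.
\item[iv)] Points have infinite Ramsey degree. In particular, $G$ is not extremely amenable.
\end{enumerate}
Moreover, every countably infinite locally finite group is a cocompact lattice in such a $G$.
\end{thm}

Thus the conjunction of all the weak properties of \cite{NVT} does not give the Ramsey property, even after a precompact expansion. No countable discrete group can replace $G$ here (Section \ref{rk:discrete}).

The language in Theorem \ref{thm:main} is infinite. Here is what the method gives in a finite one.

\begin{thm}\label{thm:finite}
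There is a Fra\"iss\'e structure $\m F$ in a finite relational language such that, with $G=\Aut(\m F)$:
\begin{enumerate}
\item[i)] $G$ is amenable and minimally almost periodic.
\item[ii)] Points have infinite Ramsey degree.
\item[iii)] There is an infinite minimal flow of $2$-colorings of $F$ which is disjoint from every minimal proximal flow and from every minimal distal flow.
\item[iv)] $M(G)$ is not a distal extension of $\Pi(G)$.
\end{enumerate}
\end{thm}

The first $\omega$-categorical structure with no precompact Ramsey expansion is due to Evans, Hubi\v cka and Ne\v set\v ril \cite{EHN}. Brenner, Hubi\v cka, Jahel and Ne\v set\v ril \cite{BHJN} recently found one with an amenable automorphism group, in a language with function symbols, and examples in finite relational languages were given in \cite{C1,C2}. No novelty is therefore claimed for ii) alone. The point is its combination with i) and, above all, with iii). When $M(G)$ is metrizable, it is a compact group extension of $\Pi(G)$ by Melleray, Nguyen Van Th\'e and Tsankov \cite{MNT}. Item iv) shows that a finite language does not suffice for this structure theorem.

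For a closed subgroup $H$ of $G$, let $S(G/H)$ be the Gelfand space of the algebra of bounded right-uniformly continuous functions on $G$ that are constant on each coset $gH$. Following Zucker \cite{Z2}, $H$ is \emph{presyndetic} when the flow $S(G/H)$ is minimal. For $G$ Polish, $H$ is \emph{co-precompact} exactly when $S(G/H)$ is metrizable.

\begin{thm}\label{thm:Pi}
Let $G$ be a Polish group. TFAE:
\begin{enumerate}
\item[i)] $\Pi(G)$ has a comeager orbit.
\item[ii)] $G$ has a presyndetic, strongly amenable closed subgroup.
\end{enumerate}
In that case, the stabilizer of any point of the comeager orbit is such a subgroup. The following are also equivalent:
\begin{enumerate}
\item[iii)] $\Pi(G)$ is metrizable.
\item[iv)] $G$ has a presyndetic, co-precompact, strongly amenable closed subgroup.
\end{enumerate}
\end{thm}

Zucker \cite{Z2} proved that generic stabilizers are extremely amenable in $M(G)$ and amenable in the Furstenberg boundary, and obtained a partial result for $\Pi(G)$. The new implication is $i)\Rightarrow ii)$. Earlier descriptions of $\Pi(G)$ assume that $M(G)$ itself is metrizable \cite{MNT} or has a comeager orbit \cite{BZ}, and Theorem \ref{thm:main} shows that iii) can hold without $M(G)$ being metrizable. The equivalence $iii)\Leftrightarrow iv)$ is the one predicted in \cite[Section 6.3]{NVT}, with the word ``presyndetic'' added.

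These results stop short of one natural goal: I have not been able to decide whether a \emph{Roelcke precompact} group can be strongly amenable and minimally almost periodic without being extremely amenable. Nothing is proved here about monothetic groups either.

Section \ref{sec:rec} gives a criterion for a compact normal subgroup to act trivially on minimal proximal flows. It is applied in Section \ref{sec:ultra} to prove Theorem \ref{thm:main}, and in Section \ref{sec:finite} to prove Theorem \ref{thm:finite}. Section \ref{sec:Pi}, which is independent of the others, contains the proof of Theorem \ref{thm:Pi}.

\section{Compact normal subgroups and almost periodic points}\label{sec:rec}

Central elements act trivially on minimal proximal flows \cite{Gl}, and so do the elements of a discrete group that have a finite conjugacy class (see \cite{FTV}). We need a version of this principle for elements with a relatively compact conjugacy class.

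A point of a flow is \emph{almost periodic} when its orbit closure is minimal. This property is preserved by $G$-maps. A compact normal subgroup $K$ of $G$ will be seen as a $G$-flow under conjugation.

\begin{defn}
A compact normal subgroup $K$ of $G$ is \emph{recurrent} when for every minimal $G$-flow $X$, the almost periodic points are dense in $X\times K$.
\end{defn}

\begin{prop}\label{prop:rec}
A recurrent subgroup of $G$ acts trivially on every minimal proximal $G$-flow. Hence, if the recurrent subgroups generate a dense subgroup, then $G$ is strongly amenable.
\end{prop}

\begin{proof}
Let $K$ be recurrent and $X$ be minimal and proximal. The map $(x,k)\mapsto(x,kx)$ from $X\times K$ to $X^2$ is continuous, and it is equivariant because $(gkg^{-1})gx=gkx$. It therefore sends almost periodic points to almost periodic points. By proximality, those of $X^2$ lie on the diagonal. So $kx=x$ holds on a dense subset of $X\times K$, hence everywhere.
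\end{proof}

\section{Strong amenability, minimal almost periodicity and ultrametric spaces}\label{sec:ultra}

In this section, we prove Theorem \ref{thm:main}.

\subsection{The structure}

Let $L$ be a countably infinite locally finite group, with identity $o$. Write it as a strictly increasing union of finite subgroups $\{o\}=L_0<L_1<\cdots$, and set
$$d(x,y)=\min\{n:x^{-1}y\in L_n\}.$$
This is an ultrametric whose closed balls of radius $n$ are the cosets $xL_n$. Let $\m F$ be the set $L$ with one binary relation for each distance, and let $G=\Aut(\m F)$.

\begin{prop}\label{prop:ball}
Every isometry between subsets of two balls of radius $n$ extends to an isometry between those balls. In particular, $\m F$ is ultrahomogeneous.
\end{prop}

\begin{proof}
The case $n=0$ is clear. For $n>0$, each of the two balls is a union of $[L_n:L_{n-1}]$ balls of radius $n-1$, at mutual distance $n$. A partial isometry induces a partial injection between these two families. Extend it to a bijection, and apply induction to each matched pair. For the last statement, any two finite subsets lie in a common $L_n$, and an isometry of $L_n$ extends to $L$ by the identity.
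\end{proof}

Consider the subgroups
$$G_r=\{g\in G:gL_r=L_r\},\qquad K_n=\{g\in G:\forall x\ \ d(x,gx)\leq n\}.$$
They are closed and have finite orbits, so they are compact. Each $G_r$ is open, and $G$ is the increasing union of the $G_r$. Each $K_n$ is normal, and is the direct product of the isometry groups of all the balls of radius $n$. The preceding proof shows that $\bigcup_nK_n$ is dense in $G$. Finally, left translations embed $L$ in $G$ with $L\cap G_0$ trivial and $LG_0=G$, so $L$ is a cocompact lattice.

\subsection{Proximal flows}

\begin{prop}\label{prop:Kn}
Each $K_n$ is recurrent.
\end{prop}

\begin{proof}
Let $X$ be a minimal flow, $O\subset X$ be non-empty and open, $k\in K_n$ and $m\geq n$. It suffices to find an almost periodic point in the compact set
$$W=\overline O\times\{k'\in K_n:k'=k\textrm{ on }L_m\},$$
since every non-empty open subset of $X\times K_n$ contains a set of that form.

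Finitely many translates of $O$ cover $X$, so $G_rO=X$ for some $r\geq m$. Fix $x\in X$. For every ball $D$ of radius $r$, take an isometry sending $D$ onto $L_r$ and compose it with a suitable element of $G_r$. This gives $g_D\in G$ with
$$g_DD=L_r\quad\textrm{and}\quad g_Dx\in O.$$
Define $k^*$ to be equal to $g_D^{-1}kg_D$ on $D$, for each $D$. It maps every ball of radius $n$ isometrically onto itself, so $k^*\in K_n$. By construction, $g_D\cdot(x,k^*)\in W$ for every $D$.

Now let $g\in G$ and $D=g^{-1}L_r$. Then $gg_D^{-1}\in G_r$, so $g\cdot(x,k^*)\in G_rW$. The set $G_rW$ is compact, so it contains the orbit closure of $(x,k^*)$, and therefore a minimal subflow. Being invariant, this subflow meets $W$.
\end{proof}

\subsection{The Roelcke compactification}

\begin{prop}\label{prop:Roelcke}
Every subflow of $R(G)$ contains a fixed point.
\end{prop}

\begin{proof}
Let $U_m$ be the pointwise stabilizer of $L_m$. Suppose that $d(o,go)=d(o,g'o)>m$. The map which is the identity on $L_m$ and equals $g'g^{-1}$ on $gL_m$ is then an isometry. It extends to some $u\in U_m$, and $ug$ agrees with $g'$ on $L_m$. Hence $g'\in U_mgU_m$.

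Let $h\in G$. When $d(o,go)>\max(m,d(o,ho))$, the ultrametric inequality gives $d(o,hgo)=d(h^{-1}o,go)=d(o,go)$, and so $hg\in U_mgU_m$. The bounded functions that are bi-invariant under some $U_m$ are uniformly dense in the Roelcke algebra. It follows that any limit in $R(G)$ of a net $(g_i)$ with $d(o,g_io)\to\infty$ is a fixed point. Such limits exist because $d$ is unbounded.

Any other point of $R(G)$ is the limit of a net contained in one of the compact groups $G_r$, so it lies in the image of $G$. Its orbit closure is then all of $R(G)$, and contains a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item i) follows from Propositions \ref{prop:rec} and \ref{prop:Kn}. The first part of ii) is Proposition \ref{prop:Roelcke}. The Bohr compactification is a minimal factor of $R(G)$, so it is trivial.

For iii), the proximal Ramsey property holds when all zero-dimensional proximal flows have a fixed point, and the convex Ramsey property holds when $G$ is amenable \cite[Theorems 6 and 7]{NVT}. Both conditions follow from i). For the definable and stable properties, let $\m B$ have diameter at most $n$, and let $\m Z^1,\dots,\m Z^l$ have $N$ points in total. Let $\m C$ be a union of $N+1$ distinct balls of radius $n$. In a joint embedding of $\m C$ and the $\m Z^j$, each of those $N$ points is within distance $n$ of at most one of the balls. So some ball $D$ is at distance greater than $n$ from all of them, and each of them is equidistant from all the points of $D$. Any copy of $\m B$ in $D$ makes the joint embedding patterns constant.

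For iv), fix $n$ and color each coset of $L_n$ bijectively with $|L_n|$ colors. An isometric copy of $L_n$ has diameter $n$ and cardinality $|L_n|$, so it is a coset of $L_n$ and receives every color.
\end{proof}

\subsection{Remarks}\label{rk:discrete}

Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV} proved that a countable discrete group is strongly amenable iff it has no non-trivial ICC quotient. Taking for $L$ the finitary alternating group, we see that strong amenability does not pass to cocompact lattices.

Their theorem also shows that Theorem \ref{thm:main} has no discrete analogue. Let $\Gamma$ be countable, strongly amenable and minimally almost periodic. It is perfect and has no proper subgroup of finite index, so in each of its quotients, the elements with a finite conjugacy class are central. By Gr\"un's lemma, $\Gamma/Z(\Gamma)$ has trivial center. It is therefore ICC, hence trivial. So $\Gamma$ is abelian and perfect, that is, trivial.

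\section{Finite languages and pairwise independent colorings}\label{sec:finite}

We now turn to Theorem \ref{thm:finite}. The proof of Proposition \ref{prop:Kn} used an invariant partition into large finite sets. It will be replaced here by colorings that give distinct colors to the points of a prescribed finite set with high probability, whichever invariant measure is used.

These colorings count the points of an intersection modulo an integer, an idea taken from \cite{BHJN}. The structure is a double cover of the product of two oppositely directed trees. In view of \cite{C1,C2}, no priority is claimed for the pair of trees itself.

\subsection{The structure}

Let $S$ be the set of all pairs $(a,b)$ of finite subsets of $\Q$, and let $F=S\times\Z/2\Z$. For $u=(a,b,i)$ and $u'=(a',b',i')$, set
$$\lambda(u,u')=\min(a\sd a'),\qquad\rho(u,u')=\max(b\sd b'),$$
with $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. Let $\m F$ be the structure on $F$ with the two binary relations $\lambda(u,u')=+\infty$ and $\rho(u,u')=-\infty$, and the four $4$-ary relations
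$$\sigma(u,u')\leq\tau(v,v'),\qquad\sigma,\tau\in\{\lambda,\rho\}.$$

The group $G=\Aut(\m F)$ acts on $S$. It contains three visible subgroups.
\begin{enumerate}
\item The kernel $K=(\Z/2\Z)^S$ of the action on $S$. It is compact and normal, and $G$ acts on it by permuting the coordinates.
\item The continuous image $T$ of $\Aut(\Q,<)$, acting on $a$ and $b$ simultaneously.
\item The group $W=\bigcup_DW_D$, where $D$ ranges over the finite subsets of $\Q$. Here $W_D$ consists of the pairs $(\alpha,\beta)$ of permutations of $\mathcal P(D)$ that preserve $\min(x\sd x')$ and $\max(y\sd y')$ respectively. Such a pair acts by
$$(a,b,i)\mapsto\big(\alpha(a\cap D)\cup(a\setminus D),\ \beta(b\cap D)\cup(b\setminus D),\ i\big).$$
\end{enumerate}
Since $W_D\subset W_{D'}$ when $D\subset D'$, the group $W$ is locally finite. It is normalized by $T$.

\begin{prop}\label{prop:hom}
Every isomorphism between finite substructures of $\m F$ extends to an element of the group generated by $K$, $W$ and $T$. Hence $\m F$ is ultrahomogeneous, and that group is dense in $G$.
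\end{prop}

\begin{proof}
Such an isomorphism $p$ induces an increasing bijection between the rational values that $\lambda$ and $\rho$ take on its domain and on its range. After composing with an element of $T$, we may assume that $p$ preserves $\lambda$ and $\rho$.

Let $D$ contain all the sets $a$ and $b$ involved. Then $p$ induces two partial injections of $\mathcal P(D)$, preserving $\min(x\sd x')$ and $\max(y\sd y')$ respectively. For each of these two functions, $\mathcal P(D)$ is the set of leaves of a complete binary tree. The induction of Proposition \ref{prop:ball} therefore extends the two injections to an element of $W_D$. After composing with its inverse, $p$ induces the identity on $S$, and extends to an element of $K$.
\end{proof}

\begin{prop}\label{prop:amen}
$G$ is amenable and minimally almost periodic.
\end{prop}

\begin{proof}
Let $G$ act continuously and affinely on a non-empty compact convex set. The points fixed by the compact normal subgroup $K$ form a non-empty, compact, convex and $G$-invariant set. The locally finite group $W$ has fixed points in it, and those form a compact $T$-invariant set. Since $\Aut(\Q,<)$ is extremely amenable \cite{Pe}, one of them is fixed by $T$, and then by $G$ thanks to Proposition \ref{prop:hom}.

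Next, let $N$ be the kernel of a continuous finite-dimensional unitary representation. Unitary groups have no small subgroups, so $N$ is open. Being normal, it contains the pointwise stabilizer of every copy of some finite $E\subset F$.

By extreme amenability, $T\subset N$. Every finitely supported element of $K$ fixes a copy of $E$ pointwise, and such elements are dense in $K$, so $K\subset N$. Let $w=(\alpha,\mathrm{id})\in W_D$. For $q<\min D$, let $w_q\in W_{D\cup\{q\}}$ act as $w$ on the points with $q\notin a$, and as the identity on the others. These others contain a copy of $E$: use $T$ to make $q$ appear nowhere in $E$, then apply $a\mapsto a\sd\{q\}$. So $w_q\in N$. As $w_q\to w$ when $q\to-\infty$, we get $w\in N$. The elements $(\mathrm{id},\beta)$ are treated in the same way, with $q\to+\infty$. Thus $N=G$.
\end{proof}

\subsection{Pairwise independent colorings}

Let $m$ be a prime. Let $Z_m$ be the set of all $c:S\to\Z/m\Z$ such that, whenever $a\neq a'$ and $b\neq b'$,
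\begin{equation}\label{eq:box}
c(a,b)-c(a,b')-c(a',b)+c(a',b')=
\begin{cases}
0&\textrm{if }\min(a\sd a')>\max(b\sd b'),\\
\pm1&\textrm{if }\min(a\sd a')=\max(b\sd b').
\end{cases}
\end{equation}
This set is closed and $G$-invariant. It contains the coloring $c(a,b)=|a\cap b|\bmod m$. Indeed, the left-hand side is then
$$\sum_{q\in\Q}\big(1_a(q)-1_{a'}(q)\big)\big(1_b(q)-1_{b'}(q)\big),$$
which has no non-zero term in the first case, and exactly one in the second. So $Z_m$ is a $G$-flow.

\begin{prop}\label{prop:norm}
Let $\chi$ be a non-trivial character of $\Z/m\Z$, and let $\theta=\sqrt{2+|1+\chi(1)|}$, so that $\theta<2$. Let $c\in Z_m$, $(a,b)\in S$, and let $D\subset\Q\setminus(a\cup b)$ have $n$ elements. Then the matrix
$$C=\big(\chi(c(a\cup x,b\cup y))\big)_{x,y\subset D}$$
has operator norm at most $\theta^n$.
\end{prop}

\begin{proof}
We factor $C$ as in the fast Fourier transform. The case $n=0$ is trivial. Let $q=\min D$ and $D'=D\setminus\{q\}$. Write a subset of $D$ as $(i,x)$, where $x\subset D'$ and $i\in\{0,1\}$ records whether it contains $q$. Set
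$$C_i(x,y)=C\big((i,x),(0,y)\big).$$
This is a matrix of the same kind for $D'$, so $\|C_i\|\leq\theta^{n-1}$ by induction.

By the first case of \eqref{eq:box}, the ratio $C((i,x),(j,y))/C_i(x,y)$ does not depend on $x$. Call it $w_y(i,j)$. The $2\times2$ matrix $w_y$ has entries of modulus one and satisfies $w_y(i,0)=1$. By the second case of \eqref{eq:box}, $w_y(1,1)/w_y(0,1)=\chi(\pm1)$. So $w_yw_y^*$ has diagonal entries $2$ and off-diagonal entries of modulus $|1+\chi(1)|$, whence $\|w_y\|=\theta$.

For any vector $v$, we have
$$(Cv)(i,x)=\sum_yC_i(x,y)\sum_jw_y(i,j)\,v(j,y).$$
Thus $C$ is the product of a block-diagonal operator with blocks $C_i$ and a block-diagonal operator with blocks $w_y$. The bound follows.
\end{proof}

\begin{prop}\label{prop:indep}
For every invariant Borel probability measure $\mu$ on $Z_m$ and all distinct $s,s'\in S$, we have $\mu\{c:c(s)=c(s')\}=1/m$.
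\end{prop}

\begin{proof}
It suffices to show that $I=\int\chi(c(s)-c(s'))\,d\mu(c)$ vanishes for every non-trivial character $\chi$. Write $s=(a,b)$ and $s'=(a',b')$.

Assume first that $a\neq a'$. Let $D$ consist of $n$ rationals above $a\cup a'\cup b\cup b'$. For $x,y\subset D$, the pair formed by $(a\cup x,b\cup y)$ and $(a',b'\cup y)$ has the same values of $\lambda$ and $\rho$ as $(s,s')$. By ultrahomogeneity, it lies in the same $G$-orbit. By invariance of $\mu$,
$$I=\int4^{-n}\sum_{x,y\subset D}\chi\big(c(a\cup x,b\cup y)\big)\,\overline{\chi\big(c(a',b'\cup y)\big)}\,d\mu(c).$$
For each $c$, the sum has the form $\langle Cv,\mathbf 1\rangle$, where $v$ and $\mathbf 1$ have norm $2^{n/2}$. Proposition \ref{prop:norm} gives $|I|\leq(\theta/2)^n$ for every $n$, so $I=0$.

If $a=a'$, then $b\neq b'$. Take $D$ below $a\cup b\cup b'$, and use the pairs formed by $(a\cup x,b\cup y)$ and $(a\cup x,b')$. The second factor now depends only on $x$, and the same estimate applies.
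\end{proof}

\subsection{Proximal flows}

\begin{prop}\label{prop:K}
The subgroup $K$ is recurrent.
\end{prop}

\begin{proof}
Let $X$ be a minimal flow, $O\subset X$ be non-empty and open, $k\in K$, and $P\subset S$ be finite. Let $N$ translates of $O$ cover $X$, and take a prime $m>N|P|^2$. Let $Y$ be a minimal subflow of $X\times Z_m$. By amenability, it carries an invariant probability measure.

The set $O\times Z_m$ has measure at least $1/N$. By Proposition \ref{prop:indep}, the set of those $(x,c)$ for which $c$ is not injective on $P$ has measure at most $|P|^2/m<1/N$. So there is $(x,c)\in Y$ with $x\in O$ and $c$ injective on $P$.

Choose a map $\psi:\Z/m\Z\to\Z/2\Z$ such that $\psi\circ c=k$ on $P$. Composition with $\psi$ is a $G$-map from $Z_m$ to $K$. So $(x,\psi\circ c)$ is almost periodic, and it lies in the basic open set determined by $O$, $k$ and $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
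Item i) is Proposition \ref{prop:amen}.

For ii), fix $t$, a prime $m>\binom{t+1}{2}$, and $c\in Z_m$, seen as a coloring of $F$. Suppose that every finite substructure has a copy with at most $t$ colors. By ultrahomogeneity and compactness, some element of $Z_m$ takes at most $t$ values. Such elements form a subflow, which carries an invariant probability measure. On this subflow, two among any $t+1$ given points of $S$ have the same color. Proposition \ref{prop:indep} then gives $1\leq\binom{t+1}{2}/m$, a contradiction.

For iii), let $\Sigma$ be the flow of those $2$-colorings of $F$ that are injective on every fiber of $F\to S$. The group $K$ acts simply transitively on $\Sigma$, so $\Sigma$ is infinite and minimal. Let $X$ be minimal and proximal. By Propositions \ref{prop:rec} and \ref{prop:K}, $K$ acts trivially on $X$. Every subflow of $X\times\Sigma$ is therefore of the form $X'\times\Sigma$, and $X'=X$ by minimality. As for minimal distal flows, they are trivial by i).

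For iv), the flow $\Pi(G)\times\Sigma$ is minimal, so it is a factor of $M(G)$. A minimal flow has at most one $G$-map to a given proximal flow, so $M(G)\to\Pi(G)$ factors through the projection $\Pi(G)\times\Sigma\to\Pi(G)$. If the former were distal, so would be the latter. But the orbits of $G$ on $S$ are infinite, so two elements of $\Sigma$ that differ on exactly one fiber are proximal.
\end{proof}

\subsection{Remarks}

Proposition \ref{prop:K} says that $\Pi(G)=\Pi(G/K)$. It says nothing about the proximal flows of $G/K$, and this is why Theorem \ref{thm:finite} does not settle the Roelcke precompact case. In Section \ref{sec:ultra}, the recurrent subgroups generated a dense subgroup. That cannot happen for an oligomorphic group with an infinite orbit, where the orbits of compact normal subgroups have bounded size.

\section{Universal minimal proximal flows and strongly amenable subgroups}\label{sec:Pi}

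This section is devoted to Theorem \ref{thm:Pi}. Let $G$ be a Polish group, $d$ a bounded compatible right-invariant metric, and $H$ a closed subgroup. Write $o$ for the base point of $S(G/H)$. The flow $S(G/H)$ admits a $G$-map to any flow with an $H$-fixed point, sending $o$ to that point.

\subsection{Preliminaries}

The following known results will be used.
\begin{enumerate}
\item[(a)] $S(G/H)$ has a comeager orbit. Conversely, if $\Pi(G)$ has a comeager orbit, then $\Pi(G)\cong S(G/H)$, where $H$ is the stabilizer of a point of that orbit \cite{Z2}.
\item[(b)] A metrizable minimal flow whose orbits are all meager has a non-metrizable highly proximal extension \cite{Z1}. A highly proximal extension of $\Pi(G)$ is minimal and proximal, hence a factor of $\Pi(G)$. So if $\Pi(G)$ is metrizable, it has a comeager orbit.
\item[(c)] A factor of a minimal flow with a comeager orbit has a comeager orbit \cite[Section 14]{AKL}.
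\end{enumerate}

\begin{prop}\label{prop:fiber}
Let $X$ be a $G$-flow and $x\in X$. The fiber over $o$ of the orbit closure of $(o,x)$ in $S(G/H)\times X$ is $\{o\}\times\overline{Hx}$.
\end{prop}

\begin{proof}
Suppose that $g_i(o,x)\to(o,y)$. The function $g\mapsto d(g,H)$ extends continuously to $S(G/H)$, so $d(g_i,H)\to0$. We can thus write $g_i=v_ih_i$ with $h_i\in H$ and $v_i\to e_G$. Then $h_ix=v_i^{-1}g_ix\to y$. The other inclusion is clear.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\pi:Y\to X$ be a map of flows, with $X$ minimal and proximal. If for some $x_0\in X$ all pairs of points of $\pi^{-1}(x_0)$ are proximal, then $Y$ is proximal.
\end{prop}

\begin{proof}
Let $y,y'\in Y$. By proximality of $X$, the orbit closure of $(y,y')$ contains a pair lying in a single fiber. By minimality of $X$, it contains a pair lying over $x_0$. It therefore meets the diagonal.
\end{proof}

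\subsection{Inducing proximal flows}

The difficulty is to build a proximal $G$-flow from a proximal $H$-flow $Z$. The natural way to extend functions from $H$ to $G$ does not depend continuously on the point of $Z$. It is semicontinuous, however, and by Proposition \ref{prop:lift} a single point of continuity is enough.

\begin{prop}\label{prop:induce}
If $S(G/H)\cong\Pi(G)$, then $H$ is strongly amenable.
\end{prop}

\begin{proof}
Let $Z$ be a minimal proximal $H$-flow, $\varphi:Z\to[0,1]$ be continuous, and $\e>0$. We show that $\varphi$ is constant up to $\e$, which implies that $Z$ is trivial. Choose $\delta>0$ such that $|\varphi(hz)-\varphi(z)|\leq\e$ for all $z\in Z$ and all $h\in H$ with $d(h,e_G)<\delta$.

Let $\mathcal L$ be the space of $\delta^{-1}$-Lipschitz functions from $(G,d)$ to $[0,1]$, with the topology of pointwise convergence. It is a $G$-flow under the right shift $g\bullet f(t)=f(tg)$. For $z\in Z$, define $f_z\in\mathcal L$ by
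$$f_z(g)=\min\Big(1,\ \inf_{h\in H}\big(\varphi(hz)+\delta^{-1}d(g,h)\big)\Big).$$
Right-invariance of $d$ gives $f_{hz}=h\bullet f_z$ for $h\in H$. The choice of $\delta$ gives $\varphi(z)-\e\leq f_z(e_G)\leq\varphi(z)$. So every pair $(z,f)=(z,f_z)$ satisfies the closed condition
\begin{equation}\label{eq:close}
\forall h\in H\quad\varphi(hz)-\e\leq f(h)\leq\varphi(hz).
\end{equation}

For fixed $g$, the function $z\mapsto f_z(g)$ is upper semicontinuous, so its points of continuity form a comeager set. Let $g$ range over a countable dense subset of $G$. Since $\mathcal L$ is equicontinuous, we find $z_0\in Z$ at which the map $z\mapsto f_z$ is continuous.

Let $Z'$ be the $H$-orbit closure of $(z_0,f_{z_0})$ in $Z\times\mathcal L$. By continuity at $z_0$, its fiber over $z_0$ is a single point. By Proposition \ref{prop:lift}, $Z'$ is a proximal $H$-flow. So is its projection $Z''=\overline{H\bullet f_{z_0}}$.

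Let $Y$ be the $G$-orbit closure of $(o,f_{z_0})$ in $S(G/H)\times\mathcal L$. By Proposition \ref{prop:fiber}, its fiber over $o$ is $\{o\}\times Z''$. By Proposition \ref{prop:lift} again, $Y$ is a proximal $G$-flow. Universality then provides a $G$-map $\sigma:S(G/H)\to Y$. Followed by the first projection, $\sigma$ gives an endomorphism of a minimal proximal flow, which must be the identity. Hence $\sigma(o)=(o,f)$ for some $f\in Z''$.

Since $H$ fixes $o$, it fixes $f$, so $f$ is constant on $H$. Take $z$ with $(z,f)\in Z'$. By \eqref{eq:close}, $\varphi$ is constant up to $\e$ on $Hz$, which is dense in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pi}]
Assume i), and let $H$ be the stabilizer of a generic point. By (a), $\Pi(G)\cong S(G/H)$. So $H$ is presyndetic, and it is strongly amenable by Proposition \ref{prop:induce}. Assume iii). Then i) holds by (b), and $S(G/H)$ is metrizable, which gives iv).

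Conversely, let $H$ be presyndetic and strongly amenable, and let $x,y\in\Pi(G)$. By proximality of $\Pi(G)$ and minimality of $S(G/H)$, the orbit closure of $(o,x,y)$ contains a point of the form $(o,w,w)$. By Proposition \ref{prop:fiber}, $(w,w)\in\overline{H\cdot(x,y)}$. So $\Pi(G)$ is a proximal $H$-flow, and has an $H$-fixed point. It is therefore a factor of $S(G/H)$. This gives i) by (a) and (c), and it gives iii) when $H$ is co-precompact.
\end{proof}

\subsection{Remarks}

Presyndeticity was used only to know that proximal $G$-flows remain proximal under $H$. I do not know whether it can be omitted from iv).

Theorem \ref{thm:Pi} also reformulates the case left open in the introduction. If $G$ is Roelcke precompact and $\Pi(G)$ is metrizable, then the generic stabilizer $H$ is strongly amenable and co-precompact, hence Roelcke precompact. Any co-precompact extremely amenable subgroup of $H$ is one of $G$. So, for Roelcke precompact groups, the metrizability of $\Pi(G)$ always implies that of $M(G)$ iff it does so when $\Pi(G)$ is a point.

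\end{document}
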